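\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title{Simple Derivations and Maximal Ideals of the Weyl Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given a simple derivation $D$ of $\C[x_1,\dots,x_n]$, Coutinho's problem asks for a
polynomial $f$ such that $D+f$ generates a maximal left ideal of the Weyl algebra. We solve
it for every simple derivation of the plane, where we determine all such $f$. In any number
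of variables, we solve it for derivations which are triangular over a plane, for those with
a dicritical divisor at infinity, and for linear systems. The main tool is the comparison of
$D$ with valuations at infinity, which shows that many polynomials have no primitive.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
A derivation $D$ of $R=\C[x_1,\dots,x_n]$ is \emph{simple} if $0$ and $R$ are its only
stable ideals. We always assume $n\geq2$. Stafford \cite{St} found the first non-holonomic
simple modules over the Weyl algebra $A_n$ by exhibiting principal maximal left ideals.
Coutinho \cite{Co1,Co2} obtained such ideals in the form $A_n(D+f)$, with $f\in R$, from
several families of simple derivations. When $Dx_1=1$, the simplicity of $D$ is necessary
for $A_n(D+f)$ to be maximal \cite{BT,LS}. We refer to the converse as \emph{Coutinho's
problem}: if $D$ is simple, is $A_n(D+f)$ maximal for some $f$?

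Doering, Lequain and Ripoll \cite{DLR} answered it affirmatively for $n=2$ under the
hypothesis $Dx_1=1$. In more variables, the results known to us concern particular families,
chiefly the Shamsuddin derivations
$\partial_1+\sum_{i\geq2}(a_i(x_1)x_i+b_i(x_1))\partial_i$, see \cite{Co1,Co2,Le}.

We remove the hypothesis $Dx_1=1$ in the plane, and we say exactly which $f$ give maximal
ideals (Theorem \ref{the:plane}). For arbitrary $n$, we prove that a generic $f$ of large
degree gives a maximal ideal in each of the following cases:
\begin{itemize}
\item[a)] $D$ preserves $\C[x_1,\dots,x_i]$ for every $i\geq2$ (Theorem
  \ref{the:triangular}). This includes all triangular simple derivations, of any degree,
  and Jordan's examples \cite{Jo}.
\item[b)] $D$ has a dicritical divisor at infinity (Theorem \ref{the:dicritical}).
\item[c)] $D$ is the vector field of a linear system $y'=M(x)y+b(x)$, where $M$ need not be
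  diagonal or triangular (Theorem \ref{the:linear}).
\end{itemize}
For $n\geq3$ we do not settle the problem outside these classes.

Section 1 collects some standard facts. The central result is Theorem \ref{the:criterion} in
Section 2. It reduces maximality to the non-existence of primitives for the derivatives of
$f$ transverse to $D$. In Section 3 we use monomial valuations to prove that, in the plane,
every operator $D+a$ has infinite dimensional cokernel. That the cokernel is non-zero for
$a=0$ is due to Cerveau \cite{Ce} and to Gurjar, Masuda and Miyanishi \cite[Theorem 2]{GMM}.
The last three sections treat cases a), b) and c).

\section{Simple derivations and primitives}
From now on $D$ is simple and $K$ is the field of fractions of $R$. We put
$R_i=\C[x_1,\dots,x_i]$. The ideal $(Dx_1,\dots,Dx_n)$ is stable, so $D$ has no zeros. If
$D$ preserves $R_i$, its restriction is simple, because a stable ideal of $R_i$ generates a
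stable ideal of $R$.

\begin{lemma}\label{lem:basic}
Let $g\in K$ and $a\in R$.
\begin{enumerate}
\item If $Dg+ag\in R$, then $g\in R$.
\item If $g\neq0$ and $Dg=ag$, then $g\in\C$ and $a=0$.
\item For any field $k\supset\C$, the derivation $D\otimes1$ of $R\otimes k$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the ideal $\{b\in R: bg\in R\}$ is non-zero and stable. In (2), $g\in R$ by (1), and
$gR$ is stable. For (3), take a non-zero element $\sum r_i\otimes c_i$ of a stable ideal with
the least number of terms. With the $c_i$ fixed, the possible $r_1$ form a stable ideal of
$R$, so we may assume $r_1=1$. The derivative of this element is shorter, hence zero. By (2)
all the $r_i$ are constants, and the element is a unit.
\end{proof}

We call a differential field $E\supset K$ \emph{admissible} if it is finitely generated as a
field and its constants are $\C$. Its derivation is again written $D$. Every finite
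dimensional connection over a differential field with algebraically closed constants has a
Picard--Vessiot extension, unique up to isomorphism. This extension is finitely generated,
has the same constants, and over it the connection has a horizontal basis
\cite[Chapter 1]{PS}. We also need the following result.

\begin{theorem*}[Ostrowski \cite{Os}]
Let $F\subset L$ be differential fields with constants $\C$. If $Dh_1,\dots,Dh_r$ lie in $F$
and are $\C$-linearly independent modulo $DF$, then $h_1,\dots,h_r\in L$ are algebraically
independent over $F$.
\end{theorem*}

Thus $F/DF\to L/DL$ has finite dimensional kernel whenever $L$ is finitely generated over
$F$.

\section{Variations and maximal ideals}
\begin{definition}
A \emph{variation} of $D$ with values in a differential field $E\supset K$ is a
$\C$-derivation $v:K\to E$ such that $D\circ v-v\circ D=a_vD$ for some $a_v\in E$. For
$f\in R$ we put
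\[
\Lambda_vf=v(f)+a_vf.
\]
\end{definition}
If $b\in E$, then $v+bD$ is also a variation, and
\begin{equation}\label{eq:shift}
a_{v+bD}=a_v+Db,\qquad \Lambda_{v+bD}f=\Lambda_vf+D(bf).
\end{equation}
Modulo $ED$, variations are the horizontal elements of the connection $[D,\cdot\,]$ on
$E\otimes(\Der K/KD)$. So there are an admissible $E$ and variations $v_2,\dots,v_n$ which,
together with $D$, form an $E$-basis of $\Der(K,E)$. Fix any such choice, and let $V$ be the
$\C$-span of the $v_i$.

We say that a property holds for \emph{generic} $f$ if, for every large $k$, it holds on a
non-empty Zariski open subset of the space $R_{\leq k}$ of polynomials of degree at most $k$.

\begin{theorem}\label{the:criterion}
Suppose that, for every non-zero $v\in V$, the image of $\Lambda_vR$ in $E/DE$ has infinite
dimension. Then $A_n(D+f)$ is a maximal left ideal for generic $f$.
\end{theorem}
\begin{proof}
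\textbf{a)} We first enlarge $E$, independently of $f$. Choose an admissible $E'\supset E$
containing elements $b_i$ with $Db_i=a_{v_i}$. Then $w_i=v_i-b_iD$ commutes with $D$. Let $L$
be a Picard--Vessiot extension of $E'$ for the connection $[D,\cdot\,]$ on $\Der E'$. The
restriction $\Der(E',L)\to\Der(K,L)$ is onto and its source has a horizontal basis, so it is
onto on horizontal elements. Hence $w_i$ extends to a derivation $E'\to L$ commuting with
$D$. Extend it further, in any way, to a derivation of $L$. The derivations $e_i=[D,w_i]$ of
$L$ vanish on $E'$.

Regard $L\otimes_RA_n$ as the space of differential operators $K\to L$. The restriction to
$K$ of a product of $l$ of the $w_i$ is an operator $P=\sum p_\alpha\partial^\alpha$ of order
$l$, whose top coefficients lie in $E'$. Therefore
$e_i\circ P=\sum e_i(p_\alpha)\partial^\alpha$ has order at most $l-1$. By the Leibniz rule,
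\begin{equation}\label{eq:order}
[D,w_{i_1}\cdots w_{i_m}]\ \text{ has order at most }m-2\text{ on }K.
\end{equation}

\textbf{b)} Put $\theta=D+f$ and $M=A_n/A_n\theta$, with generator $u$. We show that, if $M$
is not simple, then $\Lambda_vf\in DL$ for some non-zero $v\in V$. As in \cite{BT,LS}, we look
at the elements of least order in a submodule.

Filter $M$ by order. Since $\theta Pu=[\theta,P]u$, multiplication by $\theta$ preserves each
step $M_m$. It induces a connection $\Theta$ on $L\otimes_RM$, given on operators by
$P\mapsto\theta\circ P-P\circ\theta$. The graded module of $L\otimes M$ is
$L[\xi_2,\dots,\xi_n]$, where $\xi_i$ is the symbol of $w_i$, and $\Theta$ acts on it by
applying $D$ to the coefficients.

Let $J$ be a proper non-zero submodule, and take the least $m$ with $J_m=J\cap M_m\neq0$. As
$\theta(ru)=(Dr)u$, the ideal $\{r\in R:ru\in J\}$ is stable, hence zero. So $m\geq1$. The
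symbol embeds $L\otimes J_m$ in the forms of degree $m$, as a subspace stable under $D$. This
subspace contains a non-zero form $\sigma$ with complex coefficients: take one with the fewest
monomials and with one coefficient equal to $1$. The element $z\in L\otimes J_m$ with symbol
$\sigma$ then satisfies $\Theta z=0$.

Write $z=\sigma(w_2,\dots,w_n)u+z'$, with the factors in any order. Here $z'$ has order at
most $m-1$; let $\tau$ be its symbol in degree $m-1$. By \eqref{eq:order}, the part of degree
$m-1$ of the equation $\Theta z=0$ is
\[
D\tau=\sum_{i=2}^n w_i(f)\,\frac{\partial\sigma}{\partial\xi_i}.
\]
Taking the coefficient of a monomial which occurs in some $\partial\sigma/\partial\xi_i$, we
get $\sum c_iw_i(f)\in DL$ with $c_i\in\C$ not all zero. By \eqref{eq:shift},
$\Lambda_vf\in DL$ for $v=\sum c_iv_i$.

\textbf{c)} By Ostrowski's theorem, $\Lambda_v:R\to L/DL$ has infinite rank for each $v\neq0$.
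The points of ${\mathbb P}(V)$ at which its rank on $R_{\leq k}$ is less than $n-1$ form a
closed set. These sets decrease with $k$ and have empty intersection, so they are empty for
large $k$. As $\dim{\mathbb P}(V)=n-2$, the closed set
\[
\{([v],f)\in{\mathbb P}(V)\times R_{\leq k}:\Lambda_vf\in DL\}
\]
then has dimension less than $\dim R_{\leq k}$. Its projection is a proper closed subset of
$R_{\leq k}$, outside which $M$ is simple by b).
\end{proof}

The next lemma reduces the hypothesis, in some cases, to a question on polynomials.

\begin{lemma}\label{lem:twist}
Suppose that $D$ preserves $R_i$, and that $w\in E^{\star}$ satisfies $Dw=aw$ with $a\in R_i$.
If $D+a$ has infinite dimensional cokernel on $R_i$, then $wR_i$ has infinite dimensional image
in $E/DE$.
\end{lemma}
\begin{proof}
Let $F$ be the field of fractions of $R_i$. By Ostrowski's theorem we may replace $E$ by
$F(w)$. If $a=0$, then $w\in\C$ and Lemma \ref{lem:basic}(1) applies. If $a\neq0$, then $w$ is
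transcendental over $F$, since otherwise its norm would contradict Lemma \ref{lem:basic}(2).
Suppose $wg=Dh$ with $g\in R_i$ and $h\in F(w)$, and expand $h=\sum h_jw^j$ in $F((w))$. Then
$g=(D+a)h_1$, and $h_1\in R_i$ by Lemma \ref{lem:basic}(1).
\end{proof}

\section{Valuations and cokernels in dimension $2$}\label{sec:plane}
In this section $R=\C[x,y]$.

\subsection{Monomial valuations}
Give $x$ and $y$ coprime positive integer weights $p$ and $q$. Until the end of the proof of
Theorem \ref{the:cokernel}, degrees and the spaces $R_{\leq k}$ refer to these weights. The
function $-\deg$ is a valuation of $K$. Let $G$ be the graded ring obtained from $R$ by
inverting all non-zero homogeneous polynomials. The completion of $K$ is the field $\hat G$ of
series $\sum_{j\leq j_0}g_j$, with $g_j\in G$ homogeneous of degree $j$. A derivation is
homogeneous of degree $\gamma$ if it raises degrees by $\gamma$. The \emph{top form} of a
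series or of a derivation is its homogeneous part of highest degree.

\begin{lemma}\label{lem:top}
Suppose that $\deg D>0$, and that $T=D+a$ has finite dimensional cokernel on $R$ for some
$a\in R$. Then, after exchanging $x$ and $y$ if necessary, there is a homogeneous polynomial
$\varphi=y+cx^q$, with $c\in\C$, such that the top form of $D$ is
\[
\lambda\varphi^e\frac{\partial}{\partial x},\qquad\lambda\in\C^{\star},\ e\geq0,
\]
in the coordinates $(x,\varphi)$. In particular, it is locally nilpotent.
\end{lemma}
\begin{proof}
Let $\gamma=\max(\deg D,\deg a)>0$, and let $T_0=D_0+a_0$ be the part of $T$ of degree
$\gamma$. The difference $\dim R_{\leq k}-\dim R_{\leq k-\gamma}$ tends to infinity with $k$.
As the cokernel has finite dimension, we get
\begin{equation}\label{eq:count}
\dim\bigl(T^{-1}(R_{\leq k})/R_{\leq k-\gamma}\bigr)\longrightarrow\infty,
\end{equation}
where the preimage is taken in $R$.

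\textbf{a)} Let $Z$ be the kernel of $T_0$ on $G$. We have $\deg Tg=\deg g+\gamma$ unless the
top form of $g$ lies in $Z$. By \eqref{eq:count}, $Z$ contains homogeneous polynomials of
infinitely many degrees. Fix one of them, $g_0$. It follows that $D_0\neq0$, and that $D_0$
kills a homogeneous element of $G$ of non-zero degree. It cannot also kill a non-constant
element of degree $0$, since the two would be algebraically independent. Hence
\[
\ker D_0=\C[\varphi,\varphi^{-1}],\qquad Z=g_0\,\C[\varphi,\varphi^{-1}],
\]
for some homogeneous $\varphi$ of positive degree. Since $g_0\varphi^j\in R$ for arbitrarily
large $j$, the element $\varphi$ is a polynomial.

\textbf{b)} For $s\geq1$, let $I_s$ be the set of $j\in\Z$ for which some $h\in\hat G$ with top
form $g_0\varphi^j$ satisfies $\deg(Th/h)\leq\gamma-s$. We claim that $I_s=\Z$.

Suppose that $I_s$ is finite. Then $\deg Tg>\deg g+\gamma-s$ for all polynomials $g$ of large
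degree. As $Z$ has dimension at most $1$ in each degree, the quotient in \eqref{eq:count} has
dimension at most $s$ for large $k$, a contradiction. So $I_s$ contains two integers
$j_1\neq j_2$, with corresponding series $h_1,h_2$. The binomial series gives a
$(j_2-j_1)$-th root $\Phi\in\hat G$ of $h_2/h_1$, with top form $\varphi$. Moreover,
\[
(j_2-j_1)\frac{D\Phi}{\Phi}=\frac{Th_2}{h_2}-\frac{Th_1}{h_1}
\]
has degree at most $\gamma-s$. The series $h_1\Phi^{j-j_1}$ now shows that $j\in I_s$ for
every $j$.

\textbf{c)} Let $g=Th\neq0$, with $h\in\hat G$. If $\deg h>\deg g-\gamma$, the top form of $h$
lies in $Z$. By b), we can subtract from $h$ a series with the same top form whose image under
$T$ has degree less than $\deg g$. This lowers $\deg h$ and keeps the top form of $Th$. After
finitely many steps, we see that the top form of $g$ lies in $T_0G=g_0D_0G$.

If a homogeneous polynomial $r$ were not in $g_0D_0G$, the same would hold for all
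$r\varphi^j$ with $j\geq0$. Their span would then meet $TR$ only in $0$, which is impossible.
Therefore
\begin{equation}\label{eq:exact}
R\subset g_0D_0G.
\end{equation}

\textbf{d)} Let $\Gamma$ be a component of the smooth curve $\varphi=1$. No non-zero
homogeneous polynomial vanishes on $\Gamma$, because all the components of its zero set contain
the origin. So the elements of $G$ restrict to rational functions on $\Gamma$, and $D_0$
restricts to a non-zero regular vector field. Let $\tau$ be the dual $1$-form. The form
$\tau/g_0$ has no zeros on $\Gamma$, and by \eqref{eq:exact} every $r\tau/g_0$ with $r\in R$ is
exact. Hence $\tau/g_0$ has no poles on $\Gamma$, or one of these forms would have a simple
pole. Thus $D_0$ has no zeros on $\Gamma$, and every regular $1$-form on $\Gamma$ is exact.
This forces $\Gamma$ to be an affine line.

The irreducible factors of $\varphi$ are homogeneous. They are units on $\Gamma$, hence
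constant on it. Two non-proportional factors $\psi_1,\psi_2$ would give a non-zero homogeneous
polynomial $\psi_1^{\deg\psi_2}-c\,\psi_2^{\deg\psi_1}$ vanishing on $\Gamma$. Also, $\varphi$
is not a proper power, by a). So $\varphi$ is irreducible, and up to a scalar it is $x$, $y$,
or $y^p+cx^q$ with $c\neq0$. In the last case $\Gamma$ has genus $(p-1)(q-1)/2$, whence $p=1$
or $q=1$. This gives the stated form of $\varphi$. Finally, $D_0=h\,\partial/\partial x$ in the
coordinates $(x,\varphi)$, where $h$ is homogeneous and has no zeros on $\varphi=1$. Hence
$h=\lambda\varphi^e$.
\end{proof}

\subsection{The cokernel}
We now vary the valuation. The reduction of the Newton polygon below is of the kind used by
Rentschler \cite{Re} and van den Essen \cite{Es}.

\begin{theorem}\label{the:cokernel}
If $D$ is a simple derivation of $R=\C[x,y]$, then $R/(D+a)R$ has infinite dimension for every
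$a\in R$.
\end{theorem}
\begin{proof}
First, $\deg D>0$ for all coordinates and all positive weights. Otherwise $D$ preserves the
finite dimensional spaces $R_{\leq k}$. By Lemma \ref{lem:basic}(2), it is then locally
nilpotent with kernel $\C$. This gives $R=\C[t]$ with $Dt=1$, which is absurd.

Suppose that the cokernel has finite dimension. Write
\[
D=\sum_{(i,j)\in S}x^iy^j(\lambda_{ij}\,x\partial_x+\mu_{ij}\,y\partial_y),
\]
with all terms non-zero. For all but finitely many ratios $p/q$, the top form is a single
term, and it is locally nilpotent by Lemma \ref{lem:top}. A term with $i,j\geq0$ is not locally
nilpotent, since a locally nilpotent derivation kills every polynomial which divides its own
derivative. So the top term has $i=-1$ or $j=-1$. As $\deg D>0$, the first case occurs for
$q\gg p$ and the second for $p\gg q$. Let $m$ and $l$ be the largest integers with
$(-1,m)\in S$ and $(l,-1)\in S$. By continuity in $p/q$,
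\[
\deg D=\max(mq-p,\ lp-q)
\]
for all positive weights.

Choose coordinates for which $l+m$ is least, and weights with $(l+1)p=(m+1)q$. Apply Lemma
\ref{lem:top}; an exchange of $x$ and $y$ only exchanges $l$ and $m$. The coordinates
$(x,\varphi)$ define the same grading, and in them the top form is the single term
$\lambda\varphi^e\partial_x$. Comparing degrees, $e=m$. So the new value of $m$ equals the old
one, while the new value $l'$ of $l$ satisfies $l'p-q<\deg D=lp-q$. This contradicts the choice
of coordinates.
\end{proof}

\subsection{The maximal ideals}
As $D$ has no zeros, there is a polynomial vector field $\eta$ with
$(dx\wedge dy)(D,\eta)=1$. Put
\[
\delta=\dv D,\qquad c=\dv\eta,\qquad Ng=\dv(g\eta)=\eta(g)+cg.
\]
Differentiating $(dx\wedge dy)(D,\eta)=1$ along $D$ and along $\eta$, we obtain
\begin{equation}\label{eq:bracket}
[D,\eta]=cD-\delta\eta.
\end{equation}

\begin{theorem}\label{the:plane}
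Let $D$ be a simple derivation of $R=\C[x,y]$, and let $f\in R$. The ideal $A_2(D+f)$ fails to
be maximal if and only if one of the following conditions holds:
\begin{enumerate}
\item $f\in DR$.
\item $N^2\delta\in(D+2\delta)R$, and $f+\frac j2\delta\in DR$ for some integer $j\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\theta=D+f$. The module $M=A_2/A_2\theta$ is free over $R$, with basis $\eta^ju$,
$j\geq0$. For $H\in R$, the automorphism $\partial_i\mapsto\partial_i+\partial_i(H)$ of $A_2$
changes $f$ into $f+DH$. So only the class of $f$ modulo $DR$ matters.

By \eqref{eq:bracket}, $\theta\eta=(\eta+c)\theta-\delta\eta-Nf$. Induction on $j$ gives
\[
\theta\eta^ju=-j\delta\,\eta^ju+\beta_j\eta^{j-1}u+\gamma_j\eta^{j-2}u+\cdots,
\]
where
\[
\beta_j=-jN\Bigl(f+\frac{j-1}2\delta\Bigr),\qquad\gamma_j=\sum_{i<j}N\beta_i.
\]

$\Rightarrow)$ Let $J$ be a proper non-zero submodule, and let $m$ be the least order of its
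non-zero elements. The coefficients of $\eta^mu$ in the elements of $J$ of order at most $m$
form a non-zero stable ideal. So $J$ contains an element
\[
z=\eta^mu+g\eta^{m-1}u+h\eta^{m-2}u+\cdots,
\]
and $m\geq1$. The element $(\theta+m\delta)z$ has order less than $m$, so it is zero. Put
$F=f+\frac{m-1}2\delta$. The coefficient of $\eta^{m-1}u$ gives $Dg+\delta g=mNF$, that is,
$\dv(gD-mF\eta)=0$. The contraction of $dx\wedge dy$ with $gD-mF\eta$ is therefore $dH$ for some
$H\in R$. Evaluating on $D$ and on $\eta$,
\[
DH=mF,\qquad\eta(H)=g.
\]
Thus $F\in DR$, which is (1) if $m=1$.

Let $m\geq2$. Changing $f$ modulo $DR$, we may assume $F=0$. Then $H$ is constant, $g=0$ and
$\beta_i=\frac12i(m-i)N\delta$. The coefficient of $\eta^{m-2}u$ gives
\begin{equation}\label{eq:projective}
Dh+2\delta h=-\gamma_m=-\frac12\binom{m+1}{3}N^2\delta,
\end{equation}
and (2) holds.

$\Leftarrow)$ It suffices to find a non-zero map from $M$ to an $A_2$-module of finite rank over
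$R$. In case (1) we may take $f=0$, and $M$ maps onto $R$. In case (2), take first
$f=-\delta/2$, and solve \eqref{eq:projective} with $m=2$. Then $z=\eta^2u+hu$ is killed by
$\theta+2\delta$. So $A_2z=\sum_jR\eta^jz$, and $M'=M/A_2z$ is free over $R$ with basis
$u,\eta u$. For any $j\geq1$, the symmetric power $\operatorname{Sym}^j_RM'$ is an $A_2$-module,
and its non-zero element $u^j$ is killed by $D-\frac j2\delta$.
\end{proof}

\begin{corollary}\label{cor:plane}
Let $D$ be any simple derivation of $\C[x,y]$. There are infinitely many monomials $g$ such that
$D+g$ or $D-g$ generates a maximal left ideal of $A_2$.
\end{corollary}
\begin{proof}
By Theorem \ref{the:cokernel}, infinitely many monomials $g$ lie outside $DR$. If both signs
failed for one of them, $DR$ would contain $g+\frac j2\delta$ and $-g+\frac{j'}2\delta$, with
$j,j'\geq1$. It would then contain $(j+j')g$.
\end{proof}

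\section{Triangular derivations}
We return to $n$ variables, and assume in this section that $D$ preserves $R_i$ for every
$i\geq2$. There is no condition on the restriction of $D$ to $R_2$.

\begin{lemma}\label{lem:tower}
For $2\leq i\leq n$ and $a\in R_i$, the operator $D+a$ has infinite dimensional cokernel on
$R_i$.
\end{lemma}
\begin{proof}
The case $i=2$ is Theorem \ref{the:cokernel}, and we use induction on $i$. Write $R_i=B[z]$,
with $B=R_{i-1}$, and put $\rho=\max(\deg_zDz-1,\deg_za)$.

\textbf{a)} Suppose $\rho\geq1$. Let $p$ and $q$ be the coefficients of $z^{\rho+1}$ in $Dz$ and
of $z^\rho$ in $a$. If $g$ has leading term $g_kz^k$, then
\[
(D+a)g=(kp+q)g_kz^{k+\rho}+\text{ lower terms}.
\]
The factor $kp+q$ vanishes for at most one integer $k_0\geq0$. If it does, no element of the
image has degree exactly $k_0+\rho$. If it never vanishes, no element of the image has degree
exactly $0$. In both cases some $Bz^j$ injects into the cokernel.

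\textbf{b)} Otherwise $Dz=\alpha z+\beta$, with $\alpha,\beta,a\in B$. Suppose that $g$ has
leading term $g_kz^k$ with $k\geq1$, and that $(D+a)g\in B$. Then $Dg_k+(a+k\alpha)g_k=0$. By
Lemma \ref{lem:basic}(2), $g_k\in\C$ and $a+k\alpha=0$. If $\alpha\neq0$, this determines $k$.
If $\alpha=0$, then $a=0$ and $k=1$, because for $k\geq2$ the next coefficient would give
$D(kg_kz+g_{k-1})=0$. So these $g$ span a space of dimension at most $1$ modulo $B$. The map
$B/(D+a)B\to R_i/(D+a)R_i$ therefore has a kernel of dimension at most $1$, and the induction
hypothesis applies.
\end{proof}

\begin{theorem}\label{the:triangular}
Let $D$ be a simple derivation which preserves $\C[x_1,\dots,x_i]$ for every $i\geq2$. Then
$A_n(D+f)$ is maximal for generic $f$.
\end{theorem}
\begin{proof}
We check the hypothesis of Theorem \ref{the:criterion}. Let $v\in V$ be non-zero. With the
notation of Section \ref{sec:plane} for the restriction of $D$ to $R_2$, write $v=w\eta+bD$ on
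$R_2$, where $w,b\in E$. By \eqref{eq:shift} we may replace $v$ by the non-zero variation
$v-bD$, and so assume $b=0$. Then \eqref{eq:bracket} gives $Dw=\delta w$ and $a_v=cw$.

Suppose $w\neq0$. For $f\in R_2$ we have $\Lambda_vf=wNf$. Every polynomial is a divergence, and
$D,\eta$ form a basis of the vector fields of the plane. Hence $R_2=NR_2+(D+\delta)R_2$. Since
$w(D+\delta)g=D(wg)$, the spaces $\Lambda_vR_2$ and $wR_2$ have the same image in $E/DE$. Its
dimension is infinite by Lemmas \ref{lem:twist} and \ref{lem:tower}.

Suppose $w=0$. Then $v$ kills $R_2$ and commutes with $D$. Let $i\geq3$ be the least index with
$w'=v(x_i)\neq0$. On $R_i$ we have $v=w'\partial_i$, so that
\[
\Lambda_vR_i=w'R_i,\qquad Dw'=v(Dx_i)=\partial_i(Dx_i)\,w'.
\]
The same two lemmas finish the proof.
\end{proof}

\section{Dicritical divisors at infinity}
A \emph{divisor at infinity} is a discrete valuation $\nu$ of $K/\C$, with residue field of
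transcendence degree $n-1$, which is negative on some polynomial. Let $s\in K$ be a uniformizer
and put $h=Ds$, which is non-zero by Lemma \ref{lem:basic}. We say that $\nu$ is
\emph{dicritical} if $h^{-1}D$ preserves the valuation ring. Geometrically, the trajectories of
$D$ cross the divisor. In that case Zariski's lemma \cite[Lemma 4]{Za} identifies the completion
of $K$ with $k_0((s))$, in such a way that $D=h\,\partial/\partial s$. Here $k_0$ is a copy of the
residue field.

These are the divisorial valuations for which $D$ satisfies L'H\^opital's rule. For plane vector
fields this characterization is due to Fortuny Ayuso \cite{Fo}.

Let $k$ be an algebraic closure of $k_0$, and let $\Omega=k((s))$. A $\C$-derivation $\xi$ of $k$
acts on $\Omega$ through the coefficients.

\begin{lemma}\label{lem:density}
Let $\nu$ be a dicritical divisor at infinity, $\xi\neq0$ and $m\geq0$. Put
${\mathcal J}=\Omega[\varepsilon]/(\varepsilon^{m+1})$, with the $s$-adic topology, and consider
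the ring homomorphism
\[
\iota:\Omega\to{\mathcal J},\qquad\iota(g)=\sum_{i\leq m}\xi^i(g)\,\varepsilon^i/i!.
\]
The $k$-span of $\iota(R)$ is dense in ${\mathcal J}$.
\end{lemma}
\begin{proof}
The closure $B$ of this span is a $k$-algebra. The map $R\otimes k\to\Omega$ has a stable kernel,
so it is injective by Lemma \ref{lem:basic}(3). The elements of $R_{\leq r}$ have poles of order
$O(r)$, while $\dim R_{\leq r}\geq r^2/2$. Hence some non-zero element of $R\otimes k$ has
positive order in $\Omega$. The corresponding $Y\in B$ is a topologically nilpotent unit of
${\mathcal J}$. So $k[[Y]]\subset B$, and ${\mathcal J}$ has finite dimension over $k((Y))$.

Let $X=\iota(x)$, where $x\in R$ and $\nu(x)<0$. The characteristic polynomial of $X^{-1}$ over
$k((Y))$ has all its roots of positive valuation. Thus
\[
X^{-e}+c_1X^{1-e}+\dots+c_e=0,\qquad c_i\in Yk[[Y]].
\]
Multiplying by $X^e$, we get $1\in YB$. So $B$ is a $k((Y))$-subalgebra of ${\mathcal J}$. Being
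finite dimensional, it contains the inverses of those of its elements which are units of
${\mathcal J}$. It therefore contains $\iota(K)$ and, by continuity, $\iota(k_0((s)))$. In
particular it contains $s^{\pm1}$, and hence $\Omega$. It also contains
$\iota(c)-c=\xi(c)\varepsilon+\cdots$ for $c\in k_0$, and we can choose $c$ with $\xi(c)\neq0$.
Hence $B={\mathcal J}$.
\end{proof}

\begin{theorem}\label{the:dicritical}
If a simple derivation $D$ has a dicritical divisor at infinity, then $A_n(D+f)$ is maximal for
generic $f$.
\end{theorem}
\begin{proof}
Each $\C$-derivation $\xi$ of $k$ gives a variation $K\to\Omega$, with $a_\xi=-\xi(h)/h$. As $K$
is dense in $k_0((s))$, a basis of $\Der k_0$ gives, together with $D$, a basis of
$\Der(K,\Omega)$. Let $E$ be the Picard--Vessiot extension of $K$ for $\Der K/KD$. The fields $K$
and $k$ are linearly disjoint over $\C$. By the uniqueness of Picard--Vessiot extensions over
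their compositum, $E$ embeds in $\Omega$ as a differential field over $K$.

A non-zero $v\in V$ is then of the form $\xi+bD$, with $0\neq\xi\in\Der k$ and $b\in\Omega$. Let
$\Res$ denote the coefficient of $s^{-1}$. The map $g\mapsto\Res(g/h)$ vanishes on $DE$, and by
\eqref{eq:shift}
\[
\Res\bigl(h^{-1}\Lambda_vf\bigr)=\Res\xi(f/h).
\]
Suppose that, as $f$ runs over $R$, these residues span a finite dimensional complex subspace of
$k$. Then some non-zero operator $\sum p_i\xi^i$, with $p_i\in k$, kills them all. This operator
commutes with $\Res$. Expanding its action on $\xi(f/h)$, we find $q_0,\dots,q_m\in\Omega$, not
all zero, such that
\[
\Res\sum_iq_i\,\xi^i(f)=0\qquad\text{for all }f\in R.
\]
So a non-zero continuous $k$-linear form on ${\mathcal J}$ vanishes on $\iota(R)$, contrary to
Lemma \ref{lem:density}. Hence $\Lambda_vR$ has infinite dimensional image in $E/DE$, and Theorem
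\ref{the:criterion} applies.
\end{proof}

Taking $\nu=-\deg_{x_n}$ and $s=1/x_n$, we obtain a condition which can be read off the
coefficients.

\begin{corollary}
Let $D$ be simple, with $\deg_{x_n}Dx_n\geq2+\deg_{x_n}Dx_i$ for all $i<n$. Then $A_n(D+f)$ is
maximal for generic $f$.
\end{corollary}

\section{Linear systems}
Let $U$ be a free $\C[x]$-module of finite rank with a connection $D$. Its formal solutions at
infinity have exponential factors $e^{q_j}$, for $1\leq j\leq\rk U$, where the $q_j$ are
polynomials without constant term in a root of $x$. With $\deg0=0$, the index formula
\cite[II, \S6]{De} reads
\begin{equation}\label{eq:index}
\dim\ker D-\dim U/DU=\rk U-\sum_j\deg q_j.
\end{equation}
The differential Galois group contains the \emph{exponential torus}, whose weight spaces
correspond to the distinct $q_j$ \cite[Chapter 3]{PS}.

\begin{theorem}\label{the:linear}
Let $R=\C[x,y_1,\dots,y_r]$, and let $D$ be a simple derivation with $Dx=1$ and
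$Dy=M(x)y+b(x)$, where the matrix $M$ and the vector $b$ have entries in $\C[x]$. Then
$A_{r+1}(D+f)$ is maximal for generic $f$.
\end{theorem}
\begin{proof}
Let $P_k$ be the $\C[x]$-module of polynomials of degree at most $k$ in $y$. It is stable under
$D$. Let $e^{q_1},\dots,e^{q_r}$ be the exponential factors of $P_1/P_0$, and put
$\lambda=\max\deg q_i$.

We claim that $\lambda>1$. Otherwise, for a suitable $a\in\C$, all the exponents of $D-a$ have
degree at most $1$, and one of them has degree less than $1$. By \eqref{eq:index}, there is
$g\in P_1\setminus P_0$ with $(D-a)g\in P_0$. Since $D-a$ is onto on $P_0=\C[x]$, we may assume
$Dg=ag$. This contradicts Lemma \ref{lem:basic}(2).

Let $E$ be the Picard--Vessiot field of $P_1$ over $\C(x)$, with Galois group $\mathcal G$. A
solution of the system in $E^r$ gives a differential homomorphism $R\to E$, which is injective
because $D$ is simple. So $E$ is an admissible extension of $K$. We take for $V$ the space of
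variations $v=\sum w_i\,\partial/\partial y_i$ with $Dw=Mw$. They have $a_v=0$.

Fix $v\neq0$ in $V$, and let $U_k=v(P_k)\subset E$. This is a quotient connection of $P_k$. The
kernel of $v$ on $\C(x)[y]$ is a subalgebra of transcendence degree less than $r$ over $\C(x)$.
The exponents of the leading monomials of its elements thus lie in a hyperplane, whence
\[
\rk U_k=k^r/r!+O(k^{r-1}).
\]
Counted with multiplicity, the exponents of $U_k$ are among the sums $\sum\alpha_iq_i$, with
$\alpha\in{\mathbb N}^r$ and $|\alpha|\leq k$. Only $O(k^{r-1})$ of these sums have a prescribed
coefficient of $x^\lambda$. So all but $O(k^{r-1})$ of them have degree $\lambda$, and
\eqref{eq:index} gives
\[
\dim U_k/DU_k\geq(\lambda-1)k^r/r!-O(k^{r-1}).
\]

It remains to bound the kernel of $U_k/DU_k\to E/DE$. Let $g\in U_k\setminus DU_k$, and suppose
$g=Dh$ with $h\in E$. The argument of Lemma \ref{lem:basic}(1) shows that $h\notin\C(x)U_k$ and
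that $\C(x)U_k+\C(x)h$ is a non-split extension of the trivial connection by $\C(x)U_k$. Being a
finite dimensional stable subspace of $E$, it is trivialized by $E$ \cite[Chapter 1]{PS}. So the
kernel embeds in $H^1({\mathcal G},W_k)$, where $W_k$ is the representation attached to $U_k$.

Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $\mathcal G$, and choose a Levi
subgroup containing the exponential torus $\mathcal T$. Then $H^1({\mathcal G},W_k)$ is the part
of $H^1({\mathfrak u},W_k)$ fixed by the Levi subgroup. Its dimension is therefore at most
$\dim\Hom_{\mathcal T}({\mathfrak u},W_k)$. Each of the finitely many weights of $\mathfrak u$ has
multiplicity $O(k^{r-1})$ in $W_k$. So the kernel has dimension $O(k^{r-1})$, and the dimension of
the image of $U_k$ in $E/DE$ tends to infinity. Theorem \ref{the:criterion} applies.
\end{proof}

\begin{remark*}
If $f\in DR$, an automorphism of $A_n$ takes $D+f$ to $D$, and $A_nD$ is not maximal. A solution of
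Coutinho's problem for all $D$ would thus show that no simple derivation is surjective, whatever
the number $n\geq2$ of variables. We have not proved this. The changes of coordinates in the proof
of Theorem \ref{the:cokernel} are special to the plane.
\end{remark*}

\begin{thebibliography}{99}
\bibitem{BT} G. Bratti and M. Takagi, \emph{Differential equations and maximal ideals on the Weyl
algebra $A_2(\C)$}, Rend. Sem. Mat. Univ. Padova \textbf{107} (2002), 209--223.
\bibitem{Ce} D. Cerveau, \emph{D\'erivations surjectives de l'anneau $\C[x,y]$}, J. Algebra
\textbf{195} (1997), 320--335.
\bibitem{Co1} S. C. Coutinho, \emph{$d$-simple rings and simple $\mathcal D$-modules}, Math. Proc.
Cambridge Philos. Soc. \textbf{125} (1999), 405--415.
\bibitem{Co2} S. C. Coutinho, \emph{Nonholonomic simple $\mathcal D$-modules from simple
derivations}, Glasg. Math. J. \textbf{49} (2007).
\bibitem{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers},
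Lecture Notes in Math. 163, Springer, 1970.
\bibitem{DLR} A. M. de S. Doering, Y. Lequain and C. C. Ripoll, \emph{Differential simplicity and
cyclic maximal ideals of the Weyl algebra $A_2(K)$}, Glasg. Math. J. \textbf{48} (2006).
\bibitem{Es} A. van den Essen, \emph{Locally finite and locally nilpotent derivations with
applications to polynomial flows and polynomial morphisms}, Proc. Amer. Math. Soc. \textbf{116}
(1992).
\bibitem{Fo} P. Fortuny Ayuso, \emph{The valuative theory of foliations}, Canad. J. Math.
\textbf{54} (2002).
\bibitem{GMM} R. V. Gurjar, K. Masuda and M. Miyanishi, \emph{Surjective derivations in small
dimensions}, arXiv:1211.0744.
\bibitem{Jo} D. A. Jordan, \emph{Differentially simple rings with no invertible derivatives},
Quart. J. Math. Oxford \textbf{32} (1981), 417--424.
\bibitem{Le} Y. Lequain, \emph{Cyclic irreducible non-holonomic modules over the Weyl algebra: an
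algorithmic characterization}, J. Pure Appl. Algebra \textbf{215} (2011).
\bibitem{LS} D. Levcovitz and J. C. de Souza Jr., \emph{$d$-simple rings and maximal ideals of the
Weyl algebra}, Cadernos de Matem\'atica \textbf{3} (2002), 123--147.
\bibitem{Os} A. Ostrowski, \emph{Sur les relations alg\'ebriques entre les int\'egrales
ind\'efinies}, Acta Math. \textbf{78} (1946).
\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential
equations}, Springer, 2003.
\bibitem{Re} R. Rentschler, \emph{Op\'erations du groupe additif sur le plan affine}, C. R. Acad.
Sci. Paris \textbf{267} (1968).
\bibitem{St} J. T. Stafford, \emph{Non-holonomic modules over Weyl algebras and enveloping
algebras}, Invent. Math. \textbf{79} (1985).
\bibitem{Za} O. Zariski, \emph{Studies in equisingularity I}, Amer. J. Math. \textbf{87} (1965).
\end{thebibliography}
\end{document}
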